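\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\gat}{\Gamma_{\!t}}
\newcommand{\gan}{\Gamma_{\!n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
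\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator*{\osc}{osc}

\title[Boundary Formulas for Shape Derivatives of Eigenvalues]
{Boundary Formulas for the Shape Derivatives\\ of Maxwell and Helmholtz Eigenvalues:\\
Lipschitz Domains and Lipschitz Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamberti, Pauly and Zaccaron wrote the shape derivatives of Maxwell and Helmholtz
eigenvalues, with mixed boundary conditions and variable coefficients, as surface
integrals. They assumed Gaffney inequalities or $\sH^2$-regularity. We study what happens
without these assumptions.

On every Lipschitz domain the surface formulas hold for all Lipschitz perturbations that
fix the interface between the two boundary conditions, and hence for all perturbations if
there is no interface. If the interface moves, the formulas are false, even in a ball.

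Our main result gives the correct formulas for arbitrary Lipschitz perturbations, when the
interface is a Lipschitz curve lying in a $\sC^{1,1}$ part of the boundary. The surface
integral becomes a principal value, and an explicit line integral has to be added. It
involves the intensity factors of the eigenfields, which we prove to exist and to be square
integrable.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $\om\subset\reals^3$ be a bounded connected open set which lies locally above the graph
of a Lipschitz function. We denote its boundary by $\ga$ and its outer unit normal by $n$.
Let $\gat\subset\ga$ be relatively open and such that $(\om,\gat)$ is a weak Lipschitz
pair, see \cite{BPS,LPZ1}. We put
$$\gan:=\ga\setminus\overline{\gat},\qquad \Sigma:=\overline{\gat}\cap\overline{\gan},\qquad
\varsigma:=1\text{ on }\gan,\qquad \varsigma:=-1\text{ on }\gat .$$
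The \emph{interface} $\Sigma$ is empty or a finite union of closed Lipschitz curves. The
symmetric matrix fields $\eps,\mu$ and the function $\nu$ are Lipschitz continuous, bounded
and uniformly positive on $\reals^3$. We consider the positive eigenvalues $\lambda$ of the
Helmholtz problem
\begin{equation}\label{helm}
-\dv\eps\nabla u=\lambda\nu u\ \text{ in }\om,\qquad u=0\ \text{ on }\gat,\qquad
n\cdot\eps\nabla u=0\ \text{ on }\gan,
\end{equation}
and of the Maxwell problem, which we write with $H:=\mu^{-1}\rot E$ as
\begin{equation}\label{maxw}
\rot E=\mu H,\quad \rot H=\lambda\eps E\ \text{ in }\om,\qquad n\times E=0\ \text{ on }\gat,\qquad
n\times H=0\ \text{ on }\gan .
\end{equation}
The eigenspaces have real bases, so we work with real functions and fields.

For a Lipschitz vector field $\Psi$ with Jacobian $J_\Psi$ and a matrix field $a$, let
$$a_\Psi:=\partial_\Psi a+(\dv\Psi)a-2\sym(J_\Psi a).$$
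On the eigenspaces of \eqref{helm} and \eqref{maxw} consider the quadratic forms
\begin{equation}\label{vol}
\cD(u;\Psi):=\int_\om\big(\eps_\Psi\nabla u\cdot\nabla u-\lambda\dv(\nu\Psi)u^2\big),\qquad
\cD(E;\Psi):=-\int_\om\big(\mu_\Psi H\cdot H+\lambda\,\eps_\Psi E\cdot E\big).
\end{equation}
These forms give the shape derivatives, by the following result of Lamberti, Pauly and
Zaccaron \cite[Thms.~3.5, 3.6, 3.10, 3.11]{LPZ2}. Let the coefficients be $\sC^1$. Let
$\Phi_\chi$ be a $\sC^1$ family of bi-Lipschitz maps, with $\chi$ in an open subset of a
Banach space and $\Phi_{\bar\chi}=\mathrm{id}$, and let $\Psi$ be a directional derivative
of $\Phi_\chi$ at $\bar\chi$. An eigenvalue $\lambda$ of multiplicity $N$ splits into $N$
eigenvalues for the pair $(\Phi_\chi(\om),\Phi_\chi(\gat))$. Their $s$-th elementary
symmetric function is $\sC^1$, with directional derivative
$\lambda^{s-1}\binom{N-1}{s-1}\operatorname{tr}\cD(\cdot\,;\Psi)$ at $\bar\chi$. If $\chi$
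is real, they form $\sC^1$ branches whose slopes are the eigenvalues of
$\cD(\cdot\,;\Psi)$. Here the eigenspace carries the scalar product of $\sL^2_\nu$ or
$\sL^2_\eps$. To compare \eqref{vol} with \cite{LPZ2}, note that
$\mu\big(\partial_\Psi\mu^{-1}-\mu^{-1}\dv\Psi+2\sym(\mu^{-1}J_\Psi)\big)\mu=-\mu_\Psi$.

In \cite[Cors.~3.7, 3.12]{LPZ2} the volume integrals \eqref{vol} are turned into the
formulas of Hadamard and Hirakawa,
\begin{equation}\label{surf}
\begin{aligned}
\cD(u;\Psi)&=\int_\ga h_u\,n\cdot\Psi\,d\sigma,& h_u&:=\varsigma\,(\eps\nabla u\cdot\nabla u-\lambda\nu u^2),\\
\cD(E;\Psi)&=\int_\ga h_E\,n\cdot\Psi\,d\sigma,& h_E&:=\varsigma\,(\mu H\cdot H-\lambda\,\eps E\cdot E).
\end{aligned}
\end{equation}
The first is proved for $u\in\sH^2(\om)$. The second is proved under two Gaffney
inequalities, which force $E,H\in\sH^1(\om)$; see also \cite{LZ}, and \cite{HMPS} for a
recent use in shape optimisation. Such hypotheses typically fail at re-entrant edges and
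along $\Sigma$.

We show that \eqref{surf} needs no regularity hypothesis if $\Psi$ vanishes on $\Sigma$, in
particular if $\Sigma=\emptyset$. It holds for all $\Psi$ if the boundary values of
$\nabla u$, respectively of $E$ and $H$, are square integrable. In general, however, it is
false. We find the correct formula under the following geometric condition, which says that
$\ga$ is $\sC^{1,1}$ near $\Sigma$ and that $\Sigma$ is locally a Lipschitz graph in $\ga$.
\begin{itemize}
\item[(S)] Near each point of $\Sigma$ there are $\sC^{1,1}$ coordinates in which
$\om=\{x_2>0\}$ and $\gat=\{x_2=0,\ x_1<g(x_3)\}$, with a Lipschitz function $g$.
\end{itemize}
Under (S), let $m$ be the unit vector that is tangent to $\ga$, normal to $\Sigma$ and
points from $\gat$ into $\gan$. It is defined almost everywhere with respect to the arc
length $\ell$ on $\Sigma$. Set
\begin{equation}\label{defb}
\Delta_a:=\sqrt{(am\cdot m)(an\cdot n)-(am\cdot n)^2},\qquad
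b_a:=\Delta_a\Big(m-\frac{am\cdot n}{an\cdot n}\,n\Big).
\end{equation}
Our main result (Theorems~\ref{thm:max} and~\ref{thm:helm}) is that, for every Lipschitz
field $\Psi$,
\begin{align}
\cD(E;\Psi)&=\pv\!\int_\ga h_E\,n\cdot\Psi\,d\sigma
+\frac\pi4\int_\Sigma\big(K_H^2\,b_\mu-\lambda K_E^2\,b_\eps\big)\cdot\Psi\,d\ell,\label{mainE}\\
\cD(u;\Psi)&=\pv\!\int_\ga h_u\,n\cdot\Psi\,d\sigma
+\frac\pi4\int_\Sigma K_{\nabla u}^2\,b_\eps\cdot\Psi\,d\ell .\label{mainu}
\end{align}
The \emph{intensity factors} $K_E,K_H,K_{\nabla u}\in\sL^2(\Sigma)$ are the coefficients of
the inverse square root singularities of the fields along $\Sigma$. Their existence is part
of the result. The principal value is
$\pv\int_\ga f:=\lim_{\delta\to0}\int_\ga\eta_\delta f$, where
$$d:=\min\{1,\dist(\cdot,\Sigma)\},\qquad \eta(t):=\min\{1,(t-1)^+\},\qquad \eta_\delta:=\eta(d/\delta).$$

We now describe the closest earlier work. Rellich identities and $\sL^2$ boundary values on
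Lipschitz domains go back to Ne\v{c}as \cite{Ne} for scalar equations and to Costabel
\cite{Co} for Maxwell fields. Chaumont-Frelet, Moiola and Spence \cite{CMS} proved a density
theorem and Morawetz identities for $\sC^1$ matrix coefficients. The case $\Sigma=\emptyset$
is close to these results. We give a direct proof for Lipschitz coefficients, by translations
in the spirit of Savar\'e \cite{Sa}. Brown \cite{Br} and Mitrea \cite{Mi} obtained $\sL^2$
boundary estimates for mixed problems in which $\gat$ and $\gan$ meet at an angle less than
$\pi$.

For scalar equations, an interface term in the Rellich identity was found by Grisvard
\cite{Gr} in the plane. It was extended to higher dimensions in \cite{BLM,CLO}, for smooth
interfaces (of class $\sC^3$ in \cite{CLO}) and multipliers tangent to $\ga$ along $\Sigma$.
Formulas \eqref{mainE} and \eqref{mainu} go beyond this in three ways: they cover the
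anisotropic Maxwell system, the interface is only Lipschitz, and $\Psi$ is arbitrary.

For a Lipschitz interface the usual edge expansions are not available. They are replaced by
Proposition~\ref{prop:blow}, whose proof adapts the Carleson measure criterion of Fefferman,
Kenig and Pipher \cite{FKP}, in the way it is used for elliptic measure in \cite{BTZ} on the
basis of \cite{DLM}. For the Laplacian and a flat boundary, that proposition concerns the
half-Laplacian in a planar Lipschitz domain. It is then related to the recent fractional
Dahlberg theorem of Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. We do not use that
theorem, and we claim no priority for this special case.

Section~\ref{sec:frame} establishes the identities for a general class of vector fields.
Section~\ref{sec:appl} applies them to the two eigenvalue problems and contains the
counterexamples. Proposition~\ref{prop:blow} is proved in the Appendix.

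\section{Rellich identities in a general framework}\label{sec:frame}

Let $a$ be a matrix field with the same properties as $\eps$, and let $\|\cdot\|$ be the norm
of $\sL^2(\om)$. The spaces $\sH^1_{\gat}$ and $\sR_{\gat}$ are the closures, in the graph
norms of $\nabla$ and $\rot$, of the smooth functions and fields vanishing near
$\overline{\gat}$. By \cite{BPS}, imposing the boundary conditions weakly gives the same
spaces. We set
\begin{align*}
\sZ&:=\{F\in\sL^2(\om):\ \rot F,\ \dv aF\in\sL^2(\om)\},\qquad
\|F\|_\sZ^2:=\|F\|^2+\|\rot F\|^2+\|\dv aF\|^2,\\
\sX&=\sX(a,\gat):=\Big\{F\in\sZ\cap\sR_{\gat}:\ \int_\om aF\cdot\nabla v=-\int_\om v\dv aF
\ \text{ for all }v\in\sH^1_{\gat}\Big\}.
\end{align*}
Both spaces are stable under multiplication by Lipschitz functions. If $F\in\sZ$ has compact
support in $\om$, then $\|\nabla F\|\le C\|F\|_\sZ$. Indeed, in the Helmholtz decomposition
$F=W+\nabla v$ in $\reals^3$ we have $W\in\sH^1$ and $\dv a\nabla v\in\sL^2$, and the
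$\sH^2$-estimate for Lipschitz coefficients applies. Using a cut-off we obtain
\begin{equation}\label{interior}
\|\nabla F\|_{\sL^2(\{x\in\om:\,\dist(x,\ga)>t\})}\le Ct^{-1}\|F\|_\sZ
\qquad(F\in\sZ,\ 0<t<1).
\end{equation}

For $F\in\sZ$ and a Lipschitz field $\Psi$ define
\begin{align*}
V(F;\Psi)=V_a(F;\Psi)&:=(aF\cdot F)\Psi-2(F\cdot\Psi)aF,\\
\cR(F;\Psi)=\cR_a(F;\Psi)&:=\int_\om\big(a_\Psi F\cdot F+2aF\cdot(\rot F\times\Psi)-2(F\cdot\Psi)\dv aF\big).
\end{align*}
The form $\cR(\cdot\,;\Psi)$ is continuous on $\sZ$. Since
$\sum_i\Psi_i(\partial_iF_k-\partial_kF_i)=(\rot F\times\Psi)_k$, its integrand equals
$\dv V(F;\Psi)$. Hence, for Lipschitz functions $\psi$,
\begin{equation}\label{rules}
\cR(F;\psi\Psi)=\int_\om\big(\psi\dv V(F;\Psi)+\nabla\psi\cdot V(F;\Psi)\big),\qquad
\cR(\psi F;\Psi)=\cR(F;\psi^2\Psi).
\end{equation}
A bi-Lipschitz change of variables $\Theta$ with Jacobian $J$ replaces $F$ by
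$J^\top F\circ\Theta$ and $a$ by $A=|\det J|J^{-1}(a\circ\Theta)J^{-\top}$. It preserves the
conditions defining $\sX$, and
\begin{equation}\label{change}
\int\nabla\psi\cdot V_a(F;\Psi)=\int\nabla(\psi\circ\Theta)\cdot V_A(J^\top F\circ\Theta;J^{-1}\Psi\circ\Theta).
\end{equation}
If $\Theta$ is $\sC^{1,1}$, then $A$ is again Lipschitz.

Let $\sY$ consist of those $F\in\sZ$ whose distributional traces $n\times F$ and $n\cdot aF$
equal $n\times f$ and $n\cdot af$ for some field $f\in\sL^2(\ga)$. This $f$ is unique. We call
it the boundary value of $F$ and denote it by $F$ as well. With the norm
$(\|F\|_\sZ^2+\|F\|^2_{\sL^2(\ga)})^{1/2}$, the space $\sY$ is a Hilbert space. Let $\sY_0$ be
the closure of $\sH^1(\om)$ in $\sY$. The divergence theorem and continuity give
\begin{equation}\label{rellich0}
\cR(F;\Psi)=\int_\ga V(F;\Psi)\cdot n\,d\sigma\qquad(F\in\sY_0).
\end{equation}
If also $F\in\sX$, then $F$ is parallel to $n$ on $\gat$ and $aF\cdot n=0$ on $\gan$, so that
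\eqref{rellich0} becomes
\begin{equation}\label{rellich}
\cR(F;\Psi)=\int_\ga\varsigma\,(aF\cdot F)\,n\cdot\Psi\,d\sigma .
\end{equation}

\subsection{Lipschitz Domains}

We begin with three model situations, each with a distinguished direction $e$. The functions
$\phi$ and $g$ are Lipschitz.
\begin{itemize}
\item[(T)] $\om=\{x_2>\phi(x_1,x_3)\}$, \ $\gat=\ga$, \ $e=-e_2$.
\item[(N)] $\om=\{x_2>\phi(x_1,x_3)\}$, \ $\gat=\emptyset$, \ $e=e_2$.
\item[(I)] $\om=\{x_2>0\}$, \ $\gat=\{x_2=0,\ x_1<g(x_3)\}$, \ $e=-e_1$.
\end{itemize}

\begin{lem}\label{lem:transl}
Let $F\in\sX$ have bounded support and let $h>0$. In the cases {\rm(T)} and {\rm(N)},
\begin{equation}\label{strip}
\int_{\{0<x_2-\phi<h\}}|F|^2\le Ch\|F\|\,\|F\|_\sZ .
\end{equation}
In the case {\rm(I)}, $\|F(\cdot+he)-F\|^2\le Ch\|F\|\,\|F\|_\sZ$ and $\cR(F;e_1)\ge0$. The
constant $C$ depends only on $a$.
\end{lem}

\begin{proof}
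Extend $F$ and $\rot F$ by zero, and define on $\om$
$$F_h:=F(\cdot+he),\qquad p_h:=\int_0^h(F\cdot e)(\cdot+te)\,dt,\qquad
q_h:=\int_0^h(\rot F\times e)(\cdot+te)\,dt .$$
We claim that $p_h\in\sH^1_{\gat}$ and $F_h-F=\nabla p_h+q_h$. By density we may assume that
$F$ is smooth and vanishes near $\overline{\gat}$. A ray in the direction $e$ can leave $\om$
only through $\gat$, and a ray starting on $\overline{\gat}$ does not meet
$\overline\om\setminus\overline{\gat}$. So $p_h$ is smooth and vanishes near
$\overline{\gat}$, and the claim follows by integrating
$\partial_eF=\nabla(F\cdot e)+\rot F\times e$.

Now use $a(F_h-F)\cdot(F_h-F)=aF_h\cdot F_h-aF\cdot F-2aF\cdot(F_h-F)$ and the definition of
$\sX$. We get
\begin{multline*}
\int_\om a(F_h-F)\cdot(F_h-F)+\int_{\om\setminus(\om+he)}aF\cdot F\\
=\int_{\om\cap(\om+he)}\big(a(\cdot-he)-a\big)F\cdot F+2\int_\om p_h\dv aF-2\int_\om aF\cdot q_h .
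\end{multline*}
The right-hand side is at most $Ch\|F\|\|F\|_\sZ$. The strip in \eqref{strip} equals
$\om\setminus(\om+he)$ up to a null set in the case (N), and $F_h$ vanishes on it in the case
(T). This proves all the estimates. In the case (I), the right-hand side divided by $h$ tends
to $-\cR(F;e)=\cR(F;e_1)$, while the left-hand side is non-negative.
\end{proof}

\begin{lem}\label{lem:trace}
If $F\in\sX$ vanishes near $\Sigma$, then $F\in\sY_0$. Consequently every $F\in\sX$ has a
boundary value in $\sL^2_{\rm loc}(\ga\setminus\Sigma)$. Moreover,
\begin{equation}\label{weighted}
\int_\ga d\,|F|^2\,d\sigma\le C\|F\|_\sZ^2 .
\end{equation}
\end{lem}

\begin{proof}
For the first assertion, a partition of unity reduces us to the case (T) or (N). By
\eqref{interior} the fields $G_t:=F(\cdot+te_2)$, $0<t<1$, belong to $\sH^1(\om)$, and
$t\|\nabla G_t\|\le C\|F\|_\sZ$. Since
$$\dv aG_t=(\dv aF)(\cdot+te_2)+\dv\big((a-a(\cdot+te_2))G_t\big),$$
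they are bounded in $\sZ$. They tend to $F$ in $\sL^2(\om)$ as $t\to0$. By \eqref{strip} and
Fubini's theorem there are $t_j\to0$ with $\|G_{t_j}\|^2_{\sL^2(\ga)}\le C\|F\|\|F\|_\sZ$.
Thus a subsequence converges weakly in $\sY_0$. Therefore $F\in\sY_0$ and
\begin{equation}\label{mult}
\|F\|^2_{\sL^2(\ga)}\le C\|F\|\,\|F\|_\sZ .
\end{equation}

Now let $F\in\sX$ be arbitrary. Cover $\ga\setminus\Sigma$ by balls $B_j$ with centres
$y_j\in\ga\setminus\Sigma$ and radii $r_j=c\,d(y_j)$, such that the doubled balls have bounded
overlap. If $c$ is small, each $2B_j$ lies in one of finitely many graph charts and meets only
one of $\gat,\gan$. Apply \eqref{mult} to $\psi_jF$, where $\psi_j$ is a cut-off between $B_j$
and $2B_j$. This gives
$$r_j\int_{\ga\cap B_j}|F|^2\,d\sigma\le C\int_{\om\cap2B_j}\big(|F|^2+|\rot F|^2+|\dv aF|^2\big).$$
Summing over $j$ yields \eqref{weighted}.
\end{proof}

\begin{theo}\label{thm:lip}
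Let $F\in\sX$ and let $\Psi$ be Lipschitz. Then
\begin{equation}\label{renorm}
\cR(F;\Psi)=\lim_{\delta\to0}\Big(\int_\ga\eta_\delta\,\varsigma\,(aF\cdot F)\,n\cdot\Psi\,d\sigma
-\int_\om\nabla\eta_\delta\cdot V(F;\Psi)\Big).
\end{equation}
If $\Psi=0$ on $\Sigma$, or if the boundary value of $F$ belongs to $\sL^2(\ga)$, then
\eqref{rellich} holds with an absolutely convergent integral.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:trace} we may apply \eqref{rellich} to the field $\eta_{\delta/4}F$ and the
direction $\eta_\delta\Psi$. So the surface integral in \eqref{renorm} equals
$\cR(F;\eta_\delta\Psi)$, and \eqref{renorm} follows from \eqref{rules}.

If $\Psi=0$ on $\Sigma$, then $|\Psi|\le Cd$. The volume integral in \eqref{renorm} is then
bounded by $C\int_{\{d<2\delta\}}|F|^2$, which tends to zero. The surface integral converges
by \eqref{weighted}.

Finally let $F\in\sL^2(\ga)$. It suffices to show that $F\in\sY_0$. The set $\{d<t\}$ has
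volume $O(t^2)$. Hence the cut-offs $\theta_j:=\min\{1,(\log(j^2d)/\log j)^+\}$ satisfy
$\|\nabla\theta_j\|^2\le C/\log j$. We have $\theta_jF\in\sY_0$, and passing to the limit in
Green's formula with a smooth test field shows that the distributional trace $n\times F$
belongs to $\sL^2(\ga)$. On a Lipschitz domain, smooth fields are dense in the space of fields
with $F,\rot F\in\sL^2(\om)$ and $n\times F\in\sL^2(\ga)$, with its natural norm
\cite{BBCD,SP}. Let $F_j\to F$ be such an approximation.

Choose $v_j\in\sH^1_0(\om)$ such that $G_j:=F_j+\nabla v_j$ satisfies $\dv aG_j=\dv aF$. Then
$\|\nabla v_j\|\le C\|F_j-F\|$, so $G_j\to F$ in $\sZ$. Also $n\times G_j=n\times F_j$
converges in $\sL^2(\ga)$. Lemma~\ref{lem:trace}, applied to $\nabla v_j\in\sX(a,\ga)$, shows
that $G_j\in\sY_0$. Take a smooth field $\Psi_0$ with $\Psi_0\cdot n\ge c>0$ on $\ga$.
Splitting a vector $G$ into its normal and tangential parts gives
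$V(G;\Psi_0)\cdot n\le-c'|G|^2+C|n\times G|^2$ with $c'>0$. By \eqref{rellich0},
$$\|G\|^2_{\sL^2(\ga)}\le C\big(\|n\times G\|^2_{\sL^2(\ga)}+\|G\|_\sZ^2\big)\qquad(G\in\sY_0).$$
Thus $(G_j)$ is a Cauchy sequence in $\sY_0$, and $F\in\sY_0$.
\end{proof}

\subsection{The Interface Term}

In this subsection we assume (S) and $\Sigma\neq\emptyset$. Our aim is to compute the limit of
the volume integral in \eqref{renorm}.

Let $p\in\Sigma$ be a point at which the arc length parametrisation has a derivative $\tau$ of
length one. With $a,m,n$ evaluated at $p$, put
$$\zeta_p(y):=y\cdot m-\frac{am\cdot n+i\Delta_a}{an\cdot n}\;y\cdot n,\qquad
U_p:=\operatorname{Re}\zeta_p^{1/2}\quad\text{in }\{y\cdot n<0\},$$
where $0<\arg\zeta_p<\pi$. We extend $\nabla U_p$ by zero to $\reals^3$. The function $U_p$ is
positive and solves $\dv a(p)\nabla U_p=0$. On the plane $\{y\cdot n=0\}$ it vanishes where
$y\cdot m<0$, and its conormal derivative vanishes where $y\cdot m>0$.

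Up to a positive factor, $\zeta_p$ is the only complex linear form which satisfies
$a(p)\nabla\zeta\cdot\nabla\zeta=0$, is a positive multiple of $y\cdot m$ on the tangent
plane, and has positive imaginary part in $\{y\cdot n<0\}$. Hence a linear change of variables
transforms $U_p$ into a positive multiple of the corresponding function for the transformed
data.

\begin{lem}\label{lem:flux}
Let $\Pi:=\{y:\ y\cdot\tau=0,\ y\cdot n<0\}$. Let $\psi$ be a radial Lipschitz function with
compact support that equals $1$ near $0$. Then, for the constant matrix $a=a(p)$ and every
constant vector $\Psi$,
$$\int_\Pi\nabla\psi\cdot V(\nabla U_p;\Psi)=\frac\pi4\,b_a\cdot\Psi .$$
\end{lem}

\begin{proof}
Since $\nabla U_p\cdot\tau=0$, the problem is two-dimensional. Use $\zeta=\zeta_p$ as a complex
coordinate on $\Pi$. By the planar version of \eqref{change}, fluxes are preserved. The matrix
$a$ becomes $\Delta_a$ times the identity, and $\Psi$ becomes the complex number
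$w=\zeta_p(\Psi)$. The gradient of $U_p$ becomes the conjugate of $\frac12\zeta^{-1/2}$, so $V$
becomes the conjugate of $-\Delta_aw/(4\zeta)$. The half circle $\Pi\cap\{|y|=r\}$ becomes a
curve from $r$ to $-r$ in the upper half plane. The outward flux of $V$ through it is
$$-\frac{\Delta_a}{4}\operatorname{Im}\Big(w\int\frac{d\zeta}{\zeta}\Big)
=-\frac\pi4\Delta_a\operatorname{Re}w=-\frac\pi4\,b_a\cdot\Psi .$$
Multiply by $\psi'(r)$ and integrate over $r$.
\end{proof}

\begin{lem}\label{lem:tube}
For $F\in\sX$ and $0<h<1$ we have $\int_{\{d<h\}}|F|^2\le Ch\|F\|_\sZ^2$.
\end{lem}

\begin{proof}
By localisation and (S) we may assume that we are in the case (I), that $F$ has bounded
support, and that $\|F\|_\sZ=1$. Put $\xi:=g(x_3)-x_1$ and
$$T_h:=\{|\xi|<h,\ 0<x_2<h\},\qquad Q(h):=\int_{T_h}|F|^2\le1\qquad(h>0).$$
We must show that $Q(h)\le Ch$. Let $M\ge2$ be an integer. The sets $T_h-2jhe_1$,
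$M\le j<2M$, are disjoint and lie in $W:=\{Mh<\xi<4Mh,\ 0<x_2<h\}$. Compare $F$ on $T_h$ with
$F(\cdot-2jhe_1)$ by Lemma~\ref{lem:transl}, and average over $j$. This gives
$$Q(h)\le CMh+\frac2M\int_W|F|^2 .$$
Choose a cut-off $\theta$ that equals $1$ on $W$, is supported in
$\{Mh/2\le\xi\le5Mh,\ x_2\le5Mh\}$, and satisfies $|\nabla\theta|\le C/(Mh)$. Then $\theta F$
is a field as in the case (T), and \eqref{strip} gives $\int_W|F|^2\le CQ(5Mh)/M+Ch$. Hence
$$\frac{Q(h)}h\le C_0M+\frac{C_0}M\,\frac{Q(5Mh)}{5Mh}\qquad(h>0),$$
with $C_0$ independent of $M$ and $h$. Fix $M\ge2C_0$ and iterate. Since $Q\le1$, we obtain
$Q(h)\le2C_0Mh$.
\end{proof}

For a field $F$, extended by zero, we write $F_{p,\delta}(y):=\delta^{1/2}F(p+\delta y)$. We
denote by $B_R$ the ball of radius $R$ about the origin. The next result is proved in the
Appendix.

\begin{prop}\label{prop:blow}
Consider the case {\rm(I)} with $g(0)=0$. Let $u$ be an $\sH^1$ weak solution, in a
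neighbourhood of $0$, of
\begin{equation}\label{homog}
\dv a\nabla u=0\ \text{ in }\om,\qquad u=0\ \text{ on }\gat,\qquad n\cdot a\nabla u=0\ \text{ on }\gan .
\end{equation}
Then there are a neighbourhood $\Sigma'$ of $0$ in $\Sigma$ and a function $K$ on $\Sigma'$
such that the following holds for every $R>0$.
\begin{itemize}
\item[(i)] For almost every $p\in\Sigma'$, $(\nabla u)_{p,\delta}\to K(p)\nabla U_p$ in
$\sL^2(B_R)$ as $\delta\to0$.
\item[(ii)] For some $\delta_R>0$, the function
$p\mapsto\sup_{\delta<\delta_R}\|(\nabla u)_{p,\delta}\|_{\sL^2(B_R)}$ belongs to $\sL^2(\Sigma')$.
\end{itemize}
If $u>0$, then $K>0$ almost everywhere.
\end{prop}

\begin{theo}\label{thm:int}
Assume {\rm(S)}. There is a unique bounded linear map $F\mapsto K_F$ from $\sX$ to
$\sL^2(\Sigma)$ such that
\begin{equation}\label{defK}
\lim_{\delta\to0}\int_\Sigma\|F_{p,\delta}-K_F(p)\nabla U_p\|^2_{\sL^2(B_R)}\,d\ell(p)=0
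\qquad\text{for all }R>0 .
\end{equation}
For every $F\in\sX$ and every Lipschitz field $\Psi$, the principal value below exists and
\begin{equation}\label{rellichK}
\cR(F;\Psi)=\pv\!\int_\ga\varsigma\,(aF\cdot F)\,n\cdot\Psi\,d\sigma
+\frac\pi4\int_\Sigma K_F^2\,b_a\cdot\Psi\,d\ell .
\end{equation}
\end{theo}

\begin{proof}
The length of $\Sigma$ inside a ball of radius $r$ is at most $Cr$. So Fubini's theorem and
Lemma~\ref{lem:tube} give, for $R\delta<1$,
$$\int_\Sigma\|F_{p,\delta}\|^2_{\sL^2(B_R)}\,d\ell(p)\le\frac{CR}\delta\int_{\{d<R\delta\}}|F|^2
\le CR^2\|F\|^2_\sZ .$$
The norms $\|\nabla U_p\|_{\sL^2(B_1)}$ are bounded above and away from zero. Therefore the
fields $F$ for which some $K_F$ satisfies \eqref{defK} form a closed subspace of $\sX$. On this
subspace $K_F$ is unique, linear in $F$, and $\|K_F\|_{\sL^2(\Sigma)}\le C\|F\|_\sZ$.

We show that this subspace is dense. Given $F\in\sX$, take smooth fields $F_j$ that vanish near
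$\overline{\gat}$ and tend to $F$ in $\sR_{\gat}$. Take $f_j\in\sC_c^\infty(\om)$ that tend to
$\dv aF$ in $\sL^2(\om)$. Since $\gat\ne\emptyset$, there is $u_j\in\sH^1_{\gat}$ with
$$\int_\om a(F_j+\nabla u_j)\cdot\nabla v=-\int_\om f_jv\qquad(v\in\sH^1_{\gat}),$$
and $\|\nabla u_j\|\to0$. So $G_j:=F_j+\nabla u_j$ tends to $F$ in $\sX$. Near $\Sigma$ we have
$G_j=\nabla u_j$, and $u_j$ solves \eqref{homog}. Apply Proposition~\ref{prop:blow} in finitely
many charts covering $\Sigma$. Its conclusions are invariant under $\sC^{1,1}$ changes of
coordinates, by the transformation property of $U_p$. Dominated convergence now gives
\eqref{defK} for $G_j$. Hence \eqref{defK} holds on all of $\sX$.

It remains to find the limit of $I_\delta:=-\int_\om\nabla\eta_\delta\cdot V(F;\Psi)$. Let
$\varphi\ge0$ be continuous, compactly supported and equal to $1$ on $B_3$. For small $\delta$,
the function $w_\delta(x):=\delta^{-1}\int_\Sigma\varphi((x-p)/\delta)\,d\ell(p)$ is at least $1$
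on $\{d\le2\delta\}$. By Fubini's theorem,
$$I_\delta=-\int_\Sigma\int_{\reals^3}
\frac{\varphi(y)\,\nabla_y[\eta_\delta(p+\delta y)]}{w_\delta(p+\delta y)}\cdot
V_{a(p+\delta y)}\big(F_{p,\delta}(y);\Psi(p+\delta y)\big)\,dy\,d\ell(p).$$
By \eqref{defK}, the second factor tends to $K_F(p)^2V_{a(p)}(\nabla U_p;\Psi(p))$ in
$\sL^1(\Sigma\times B_R)$. The first factor is uniformly bounded. For almost every $p$, the
curves $(\Sigma-p)/\delta$ and their length measures converge locally to the line $\reals\tau$
and its length measure. Nearest points then converge too, and hence so do the gradients of the
distance functions. Thus, along any sequence $\delta\to0$, the first factor tends almost
everywhere to
$$\frac{\varphi(y)\,\nabla_y[\eta(\dist(y,\reals\tau))]}{\int_\reals\varphi(y-t\tau)\,dt}.$$
In the limit, everything except $\varphi(y)$ is invariant in the direction $\tau$. Integrate in
that direction first, and then use Lemma~\ref{lem:flux} with $\psi(y)=1-\eta(|y|)$. We find
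$I_\delta\to\frac\pi4\int_\Sigma K_F^2\,b_a\cdot\Psi\,d\ell$. By \eqref{renorm}, the principal
value exists and \eqref{rellichK} holds.
\end{proof}

\section{Applications to the de Rham Complex}\label{sec:appl}

Our assumptions, including (S), are symmetric in $\gat$ and $\gan$. So
Section~\ref{sec:frame} also applies to $\sX(a,\gan)$, with $\varsigma$, $m$ and $b_a$ replaced
by their negatives. Boundary values and intensity factors depend linearly on the field. The
matrices that describe the splitting of a multiple eigenvalue therefore follow from the
formulas below by polarisation. Lipschitz coefficients suffice for these formulas. The class
$\sC^1$ is used only to interpret $\cD$ as a derivative through \cite{LPZ2}.

\subsection{Maxwell Eigenvalues}

Let $(E,H)$ solve \eqref{maxw} with $\lambda>0$. Then $E\in\sR_{\gat}$ and $H\in\sR_{\gan}$.
Testing the two equations with gradients shows that $\dv\eps E=\dv\mu H=0$, that
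$E\in\sX(\eps,\gat)$, and that $H\in\sX(\mu,\gan)$. Under (S), we denote by $K_E$ and $K_H$ the
intensity factors given by Theorem~\ref{thm:int} for these two spaces.

\begin{theo}\label{thm:max}
Let $(E,H)$ solve \eqref{maxw} with $\lambda>0$, and let $\Psi$ be a Lipschitz field. Then
$d\,(|E|^2+|H|^2)\in\sL^1(\ga)$, and the following statements hold.
\begin{itemize}
\item[(i)] If $\Psi=0$ on $\Sigma$, in particular if $\Sigma=\emptyset$, then
$\cD(E;\Psi)=\int_\ga h_E\,n\cdot\Psi\,d\sigma$.
\item[(ii)] If $E,H\in\sL^2(\ga)$, the same formula holds for every $\Psi$.
\item[(iii)] If {\rm(S)} holds, then for every $\Psi$
$$\cD(E;\Psi)=\pv\!\int_\ga h_E\,n\cdot\Psi\,d\sigma
+\frac\pi4\int_\Sigma\big(K_H^2\,b_\mu-\lambda K_E^2\,b_\eps\big)\cdot\Psi\,d\ell .$$
\end{itemize}
\end{theo}

\begin{proof}
By \eqref{maxw} and the antisymmetry of the triple product,
$$\mu H\cdot(\rot H\times\Psi)+\lambda\,\eps E\cdot(\rot E\times\Psi)
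=\lambda\big(\mu H\cdot(\eps E\times\Psi)+\eps E\cdot(\mu H\times\Psi)\big)=0 .$$
Since $\eps E$ and $\mu H$ are divergence free, it follows that
\begin{equation}\label{DE}
\cD(E;\Psi)=-\cR_\mu(H;\Psi)-\lambda\cR_\eps(E;\Psi).
\end{equation}
Apply Lemma~\ref{lem:trace} and Theorems~\ref{thm:lip} and~\ref{thm:int} to both fields,
remembering the change of signs for $H$.
\end{proof}

The Gaffney inequalities imply the hypothesis of (ii). The next result shows that the line
integral in (iii) cannot be omitted, even for analytic data.

\begin{prop}\label{prop:ball}
Let $\om$ be the unit ball, let $\eps=\mu=1$, and let $\gat=\{x\in\ga:\ x_3>\cos\vartheta\}$.
Let $\Psi(x)=x_3x-|x|^2e_3$, so that $n\cdot\Psi=0$ on $\ga$. For a dense set of angles
$\vartheta\in(0,\pi)$ there is an eigenfield $E$ with $\cD(E;\Psi)\ne0$. For this field,
Hirakawa's formula \eqref{surf} is false.
\end{prop}

\begin{proof}
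Suppose that $\cD(\cdot\,;\Psi)$ vanishes on all eigenspaces, for all $\vartheta$ in an open
interval $I$. The flow of $\Psi$ preserves the ball and increases $\vartheta$ with speed
$\sin\vartheta$. By the result of \cite{LPZ2} quoted in the Introduction, each positive
eigenvalue has derivative zero on $I$. So the spectrum is one fixed countable set for
$\vartheta\in I$.

Let $\mathcal A\subset\sL^2(\om)$ be the space of axisymmetric, purely azimuthal fields. These
are the fields that are invariant under rotations about the $x_3$-axis and odd under
reflections in planes containing it. Thus $\mathcal A$ reduces the Maxwell operator. It is
orthogonal to all gradients, hence to the kernel. So the minimum $\lambda_*(\vartheta)$ of
$\|\rot E\|^2/\|E\|^2$ over $\mathcal A\cap\sR_{\gat}$ is attained and is a positive
eigenvalue. It is non-decreasing in $\vartheta$.

Suppose that $\lambda_*(\vartheta)=\lambda_*(\vartheta')$ with $\vartheta<\vartheta'$. A
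minimiser $E$ for $\vartheta'$ is then an eigenfield for $\vartheta$ as well. Hence
$n\times E=n\times\rot E=0$ on the band between the two circles. The extension of $E$ by zero
across the band solves $\rot\rot E=\lambda_*E$. It is therefore divergence free, solves the
Helmholtz equation and is analytic. This forces $E=0$, which is absurd. So $\lambda_*$ is
strictly increasing and takes uncountably many values on $I$, a contradiction.
\end{proof}

\subsection{Helmholtz Eigenvalues}

If $u$ solves \eqref{helm}, then $\nabla u\in\sX(\eps,\gat)$. In this case Hadamard's formula
holds as soon as its density is integrable.

\begin{theo}\label{thm:helm}
Let $u$ solve \eqref{helm} with $\lambda>0$, and let $\Psi$ be a Lipschitz field. Then
$d\,|\nabla u|^2\in\sL^1(\ga)$, and the following statements hold.
\begin{itemize}
\item[(i)] If $\Psi=0$ on $\Sigma$, in particular if $\Sigma=\emptyset$, then
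$\cD(u;\Psi)=\int_\ga h_u\,n\cdot\Psi\,d\sigma$.
\item[(ii)] If $h_u\in\sL^1(\ga)$, the same formula holds for every $\Psi$.
\item[(iii)] If {\rm(S)} holds, then \eqref{mainu} holds for every $\Psi$.
\item[(iv)] If {\rm(S)} holds, $\Sigma\ne\emptyset$ and $u>0$ is the first eigenfunction, then
$K_{\nabla u}>0$ almost everywhere on $\Sigma$. In this case Hadamard's formula \eqref{surf}
fails for some $\Psi$ tangent to $\ga$, and $h_u\notin\sL^1(\ga)$.
\end{itemize}
\end{theo}

\begin{proof}
Since $\rot\nabla u=0$ and $\dv\eps\nabla u=-\lambda\nu u$, we have
\begin{equation}\label{Du}
\cD(u;\Psi)=\cR_\eps(\nabla u;\Psi)-\lambda\int_\om\dv(\nu u^2\Psi)
=\cR_\eps(\nabla u;\Psi)-\lambda\int_{\gan}\nu u^2\,n\cdot\Psi\,d\sigma .
\end{equation}
Moreover $u\in\sL^2(\ga)$, so $h_u\in\sL^1(\ga)$ if and only if $\nabla u\in\sL^2(\ga)$. The
weighted bound and (i)--(iii) now follow from Lemma~\ref{lem:trace} and
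Theorems~\ref{thm:lip} and~\ref{thm:int}.

For (iv) we work in a chart given by (S). Let $w$ solve \eqref{homog} in a half ball, with
$w=u$ on its spherical boundary. The maximum principle gives $0<w\le u$. By
Proposition~\ref{prop:blow}, the factor $K$ of $w$ is positive almost everywhere near the
centre. Choose a sequence $\delta\to0$ along which the integrand in \eqref{defK}, for
$F=\nabla u$, tends to zero for almost every $p$. Both $u$ and $w$ vanish on $\gat$. So, by
Poincar\'e's inequality, $\delta^{-1/2}u(p+\delta\,\cdot)$ and $\delta^{-1/2}w(p+\delta\,\cdot)$
tend to $K_{\nabla u}(p)U_p$ and $K(p)U_p$. Hence $K_{\nabla u}\ge K>0$.

Finally let $\Psi$ be given in the chart by $\psi e_1$, where $\psi\ge0$ is a cut-off with
$\psi(0)>0$. Then $n\cdot\Psi=0$, and \eqref{mainu} gives $\cD(u;\Psi)>0$. So \eqref{surf}
fails, and $h_u\notin\sL^1(\ga)$ by (ii).
\end{proof}

\begin{rem}
The graph condition is imposed only on the domain at which we differentiate, and not on its
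perturbations. It cannot be replaced by the weak Lipschitz condition, even if $\gat=\ga$.
There is a bounded planar chord-arc domain $G$ whose Poisson kernel is not in
$\sL^2(\partial G)$ \cite{Je}. It is the image of a disc under a bi-Lipschitz map of the plane
\cite{Tu}. Near $\partial G$, its first Dirichlet eigenfunction $w$ dominates a positive multiple
of the Green function, so $\partial_nw\notin\sL^2(\partial G)$. On the weak Lipschitz domain
$G\times(0,1)$, the eigenfunction $w\sin(\pi x_3)$ and the eigenfield $we_3$ then have
non-integrable densities $h_u$ and $h_E$.
\end{rem}

\begin{rem}
Without (S), formulas \eqref{renorm}, \eqref{DE} and \eqref{Du} still express $\cD$ for every
$\Psi$. We do not claim that the two terms in \eqref{renorm} then converge separately. If $\gat$
and $\gan$ meet along an edge of angle $\beta>\pi$, the model solution of the Laplacian is
homogeneous of degree $\pi/(2\beta)$, and both terms scale like $\delta^{\pi/\beta-1}$.
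\end{rem}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:blow}}

We first approximate $u$, at every point of $\Sigma$ and every scale, by a multiple of a model
solution. We then show that the square of this multiple is essentially the mean of a
non-negative measure on $\Sigma$, and that this measure has a density in $\sL^q$ for some
$q>1$. We write $X\approx Y$ if $X/Y$ lies between two positive constants.

\medskip\noindent
\emph{Step 1: Straightening the interface.}
Fix $\kappa\in(0,1]$ with $\kappa\|g'\|_\infty\le1$. With $\rho:=(x_1^2+x_2^2)^{1/2}$, put
$$S(\rho,t):=\frac12\int_{-1}^1g(t+\kappa\rho t')\,dt',\qquad \Theta(x):=x+S(\rho,x_3)e_1 .$$
The function $S$ is Lipschitz and $|\partial_\rho S|\le1/2$. So $\Theta$ is a bi-Lipschitz map
of the half space onto itself, and it takes $\{x_2=0,\ x_1<0\}$ onto $\gat$. Let $J$ and $A$ be
as in \eqref{change}, and set $v:=u\circ\Theta$. Write
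$$\mathcal C_r=\mathcal C_r(z):=\{\rho<r,\ x_2>0,\ |x_3-z|<r\},\qquad P_r=P_r(z):=(0,r/4,z).$$
By a \emph{solution} in $\mathcal C_r$ we mean an $\sH^1$ weak solution of $\dv A\nabla w=0$
that vanishes on $\{x_2=0,\ x_1<0\}$ and satisfies the natural boundary condition on
$\{x_2=0,\ x_1>0\}$.

Solving with the data $v^+$ and $v^-$ on the remaining boundary, we can write $v$ near $0$ as
a difference of non-negative solutions. Each of them is zero or positive. So we may assume that
$v$ is a positive solution in $\mathcal C_{8r_0}(0)$, with $r_0\le1$. Below, $|z|\le4r_0$ and
$0<r\le r_0$, and constants do not depend on $z$ or $r$.

Halve the polar angle in the $(x_1,x_2)$-plane, which is a bi-Lipschitz change of variables.
Then reflect evenly across the face carrying the natural condition. A solution becomes a
solution of a symmetric uniformly elliptic equation with bounded measurable coefficients in a
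half cylinder, and it vanishes on the whole face through the axis. The boundary Harnack
principle and the H\"older continuity of quotients apply, see \cite{CFMS} and
\cite[\S1.3]{Ke}. Together with local boundedness, they give $\gamma>0$ with the following
property. If $w_1$ and $w_2>0$ are solutions in $\mathcal C_r$ and $0<\theta\le1/2$, then
\begin{equation}\label{BH}
\osc_{\mathcal C_{\theta r}}\frac{w_1}{w_2}\le C\theta^\gamma\,
\frac{r^{-3/2}\|w_1\|_{\sL^2(\mathcal C_r)}}{w_2(P_r)},\qquad\text{and}\qquad
\osc_{\mathcal C_{\theta r}}\log\frac{w_1}{w_2}\le C\theta^\gamma\quad\text{if }w_1>0 .
\end{equation}

\medskip\noindent
\emph{Step 2: Oscillation of the coefficients.}
Let $s(z,r)$ be the mean of $g'$ over $(z-r,z+r)$, and define $\alpha>0$ by
$$\alpha(z,r)^2:=r^2+\frac1{r^2}\int_0^r\!\int_{z-r}^{z+r}
\big(|\partial_\rho S|^2+|\partial_tS-s(z,r)|^2\big)\,dt\,d\rho .$$
This function is bounded. By Jensen's inequality it tends to zero as $r\to0$ at every Lebesgue
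point $z$ of $g'$. For intervals $I$ with $|I|\le1$ we claim that
\begin{equation}\label{carl}
\int_I\int_0^{|I|}\alpha(z,r)^2\,\frac{dr}r\,dz\le C|I| .
\end{equation}
Here we may replace $g'$ by its restriction to $5I$. For fixed $\rho\in(0,1)$ and $t\in(-1,1)$,
the function $z\mapsto\nabla S(r\rho,z+rt)-(0,s(z,r))$ is obtained from $g'$ by a Fourier
multiplier. Its modulus is at most $C\min\{r|\xi|,1,(\rho r|\xi|)^{-1}\}$. The integral of the
square of this bound against $dr/r$ is at most $C(1+|\log\rho|)$. Plancherel's theorem and
integration over $\rho$ and $t$ give \eqref{carl}.

Let $L_s(x):=x+sx_3e_1$, $p_z:=(g(z),0,z)$ and
$A_{z,r}:=L_{s(z,r)}^{-1}a(p_z)L_{s(z,r)}^{-\top}$. Let $U_r=U_{z,r}$ and $\Delta_{z,r}$ be the
model solution and the number \eqref{defb} for the constant matrix $A_{z,r}$, with $m=e_1$ and
$n=-e_2$. Then $|\nabla U_r|\le C\rho^{-1/2}$. Polar coordinates give
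\begin{equation}\label{coef}
\int_{\mathcal C_r}\big(|J-L_{s(z,r)}|^2+|A-A_{z,r}|^2\big)\rho^{-1}\,dx\le C\alpha(z,r)^2r^2 .
\end{equation}
The triangle inequality gives $|s(z,r)-s(z,2r)|\le C(\alpha(z,r)+\alpha(z,2r))$, and hence
\begin{equation}\label{UU}
|\nabla U_r-\nabla U_{2r}|\le C\big(\alpha(z,r)+\alpha(z,2r)\big)\rho^{-1/2}.
\end{equation}

\medskip\noindent
\emph{Step 3: Approximation by model solutions.}
Let $w_r$ be the solution in $\mathcal C_r$ that equals $U_r$ on
$\partial\mathcal C_r\cap\{x_2>0\}$. It is positive. Test the equations for $w_r$ and $U_r$
with their difference and use \eqref{coef}. This gives
\begin{equation}\label{wU}
\|\nabla(w_r-U_r)\|_{\sL^2(\mathcal C_r)}\le C\alpha(z,r)\,r .
\end{equation}
Moreover $w_r(P_r)\approx r^{1/2}$. To see this, rescale to $r=1$. Then $w_1$ is bounded in
$\sH^1$, and the $\sL^2$ norm of its trace is bounded below. The inequality
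$\|w\|^2_{\sL^2(\partial\mathcal C_1)}\le C\|w\|_{\sL^2}\|w\|_{\sH^1}$ gives
$\|w_1\|_{\sL^2(\mathcal C_1)}\approx1$. Since $w_1$ is bounded in $\sL^6$, the same holds on a
fixed compact subset of $\mathcal C_1$. Harnack's inequality gives the claim.

By \eqref{UU}, \eqref{wU} and Poincar\'e's inequality,
$\|w_{2r}-w_r\|_{\sL^2(\mathcal C_r)}\le C(\alpha(z,r)+\alpha(z,2r))r^2$. By Harnack's
inequality and the second part of \eqref{BH}, $w_{2r}/w_r\approx1$ in $\mathcal C_{r/2}$. So
the first part of \eqref{BH}, applied to $w_{2r}-w_r$ and $w_r$, yields
$$\osc_{\mathcal C_{\theta r}}\log\frac{w_{2r}}{w_r}\le C\theta^\gamma\big(\alpha(z,r)+\alpha(z,2r)\big)
\qquad(0<\theta\le1/2).$$
Choose the integer $k\ge0$ with $r_0/2<2^kr\le r_0$, and write
$$\frac v{w_r}=\frac v{w_{2^kr}}\prod_{j=0}^{k-1}\frac{w_{2^{j+1}r}}{w_{2^jr}} .$$
Using \eqref{BH} for the first factor, we obtain
$$\osc_{\mathcal C_{r/2}}\log\frac v{w_r}\le C\omega(z,r),\qquad
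\omega(z,r):=r^\gamma+\sum_{j=0}^k2^{-\gamma j}\alpha(z,2^jr).$$
The function $\omega$ is bounded, and it tends to zero as $r\to0$ at the Lebesgue points of
$g'$. It also satisfies \eqref{carl}, for $|I|\le r_0$. Indeed, the corresponding integral of
$\alpha(z,2^jr)^2$ over $2^jr\le r_0$ is at most $C(1+j)|I|$, and the Cauchy--Schwarz
inequality applies to the sum.

Put $c=c(z,r):=v(P_r)/w_r(P_r)$. Then $|v-cw_r|\le C\omega\,cw_r$ in $\mathcal C_{r/2}$. Since
$\|w_r\|_{\sL^2(\mathcal C_r)}\le Cr^2$, Caccioppoli's inequality and \eqref{wU} give
\begin{equation}\label{approx}
\|\nabla v-c\nabla U_r\|_{\sL^2(\mathcal C_{r/4})}\le Cc\,\omega\,r,\qquad
\|\nabla v\|_{\sL^2(\mathcal C_{r/4})}\le Cc\,r .
\end{equation}
Since $c\approx r^{-1/2}v(P_r)$, Harnack's inequality shows that, for each fixed $M$,
\begin{equation}\label{harn}
c(z',r')\approx c(z,r)\qquad\text{if }|z'-z|\le r\text{ and }r/M\le r'\le r .
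\end{equation}

\medskip\noindent
\emph{Step 4: A non-negative measure on the interface.}
For Lipschitz functions $\psi$ with compact support in the neighbourhood where $u$ is a
solution, put
$$\Lambda(\psi):=\int_\om\big(\psi\,\partial_1a\,\nabla u\cdot\nabla u+\nabla\psi\cdot V(\nabla u;e_1)\big).$$
If $\psi_0$ is a cut-off equal to $1$ near the support of $\psi$, then $\psi_0\nabla u\in\sX$
and $\Lambda(\psi)=\cR(\psi_0\nabla u;\psi e_1)$. By \eqref{rules} and Lemma~\ref{lem:transl},
$\Lambda(\psi^2)=\cR(\psi\nabla u;e_1)\ge0$. For $\psi\ge0$, apply this to
$\psi_0\sqrt{\psi+t}$ and let $t\downarrow0$. We get $\Lambda(\psi)\ge0$. So $\Lambda$ is a
non-negative Radon measure $\fm$; by mollification, $\Lambda(\psi)=\int\psi\,d\fm$ for
Lipschitz $\psi$ too. Since $e_1\cdot n=0$, Lemma~\ref{lem:trace} and \eqref{rellich} show that
$\fm$ is supported on $\Sigma$. We regard it as a measure on the real line through the
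coordinate $x_3$.

For $\varphi\in\sC_c^\infty(-\frac14,\frac14)$ let $\varphi_r:=r^{-1}\varphi(\cdot/r)$. We
claim that
\begin{equation}\label{mean}
\Big|(\varphi_r*\fm)(z)-\frac\pi4\Delta_{z,r}\,c(z,r)^2\int\varphi\Big|
\le C_\varphi\,c(z,r)^2\,\omega(z,r).
\end{equation}
Let $\tilde\psi:=\varphi((z-x_3)/r)\,(1-\eta(8\rho/r))$. Then
$r(\varphi_r*\fm)(z)=\Lambda(\tilde\psi\circ\Theta^{-1})$. By \eqref{approx}, the term
containing $\partial_1a$ is $O(c^2r^2)$, and $r\le\omega$. By \eqref{change}, the other term is
$$\int_{\mathcal C_{r/4}}\nabla\tilde\psi\cdot V_A(\nabla v;J^{-1}e_1).$$
Here $|\nabla\tilde\psi|\le C/r$. Replace first $\nabla v$ by $c\nabla U_r$, then $A$ by
$A_{z,r}$, and $J^{-1}e_1$ by $L_{s(z,r)}^{-1}e_1=e_1$. By \eqref{approx}, \eqref{coef} and the
Cauchy--Schwarz inequality, the error is $O(c^2\omega r)$. The resulting field $V$ does not
depend on $x_3$, so the term with $\partial_3\tilde\psi$ integrates to zero. By
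Lemma~\ref{lem:flux}, the rest equals $\frac\pi4\Delta_{z,r}c^2r\int\varphi$. This proves
\eqref{mean}.

\medskip\noindent
\emph{Step 5: The measure has a density in $\sL^q$.}
Fix an even $\varphi\ge0$ as above, with integral one and positive on $[-\frac18,\frac18]$. Put
$f_r:=\varphi_r*\fm$. We first show that
\begin{equation}\label{fc}
f_r(z)\approx c(z,r)^2\qquad(|z|\le3r_0).
\end{equation}
The upper bound follows from \eqref{mean}. So does the lower bound if $\omega(z,r)\le\omega_0$,
where $\omega_0>0$ is a small constant. In general, \eqref{carl} for $\omega$ provides a point
$(z',r')$ with $|z'-z|<r/16$, $r/M<r'<r/8$ and $\omega(z',r')\le\omega_0$, where $M$ is a fixed
large number. Since $\fm\ge0$, we have $f_{r'}(z')\le CMf_r(z)$. Now \eqref{harn} gives
\eqref{fc}.

Let $\hat\varphi(t):=-t\varphi(t)$ and $\hat f_r:=\hat\varphi_r*\fm$, so that
$\partial_rf_r=\partial_z\hat f_r$. Both $\hat\varphi$ and $\varphi'$ have integral zero. Hence
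\eqref{mean} and \eqref{fc} give $|\hat f_r|+r|\partial_zf_r|\le C\omega f_r$. Let
$I\subset I_0:=(-r_0/2,r_0/2)$ be an interval with centre $z_I$. Integrating by parts, we find
$$\Big|\frac d{dr}\int_I\log f_r\,dz\Big|
=\Big|\Big[\frac{\hat f_r}{f_r}\Big]_{\partial I}+\int_I\frac{\hat f_r\,\partial_zf_r}{f_r^2}\,dz\Big|
\le C+\frac Cr\int_I\omega(z,r)^2\,dz .$$
Integrate from $r$ to $|I|$, and use \eqref{carl} for $\omega$, \eqref{fc} and \eqref{harn}.
For $r<|I|$ this gives
$$\frac1{|I|}\int_I\log f_r\ge\log c(z_I,|I|)^2-C .$$
On the other hand, $\int_If_r\le\fm(2I)\le C|I|\,c(z_I,|I|)^2$, again by \eqref{fc} and
\eqref{harn}. Together with Jensen's inequality, these two bounds yield
$$\frac1{|I|}\int_If_r\le C\exp\Big(\frac1{|I|}\int_I\log f_r\Big)
\le C\Big(\frac1{|I|}\int_If_r^{1/2}\Big)^2 .$$
The same holds for $r\ge|I|$, because $f_r$ is then comparable to a constant on $I$.

Thus $f_r^{1/2}$ satisfies a reverse H\"older inequality on all subintervals of $I_0$,
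uniformly in $r$. By Gehring's lemma \cite{Ge}, there is $q>1$ such that the functions $f_r$
are bounded in $\sL^q(\frac12I_0)$. Hence $\fm=f\,dz$ on $\frac12I_0$ with $f\in\sL^q$, and
$f_r\to f$ almost everywhere there. Fatou's lemma, applied to $f_r-\log f_r\ge0$, shows that
$f>0$ almost everywhere.

\medskip\noindent
\emph{Step 6: Conclusion.}
Let $\Sigma':=\{p_z:\ z\in\frac14I_0\}$. The map $\Theta$ is bi-Lipschitz. So \eqref{approx}
and \eqref{fc} show that, for small $\delta$, $\|(\nabla u)_{p_z,\delta}\|^2_{\sL^2(B_R)}$ is at
most $CR^2$ times the Hardy--Littlewood maximal function of $f|_{\frac12I_0}$ at $z$. This
maximal function belongs to $\sL^q$, which proves (ii).

Let $z\in\frac14I_0$ be a Lebesgue point of both $f$ and $g'$, with $f(z)>0$. As $r\to0$, we
have $\omega(z,r)\to0$ and $s(z,r)\to g'(z)$. So $U_{z,r}$ and $\Delta_{z,r}$ have limits
$U_{z,0}$ and $\Delta_{z,0}$. By \eqref{mean},
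$$c(z,r)\to c_0:=\big(4f(z)/(\pi\Delta_{z,0})\big)^{1/2}>0 .$$
By \eqref{approx} with $r=4R\delta$, the fields $\delta^{1/2}\nabla v(ze_3+\delta\,\cdot)$ tend
to $c_0\nabla U_{z,0}$ in $\sL^2(\mathcal C_R(0))$ for every $R$.

The maps $y\mapsto(\Theta(ze_3+\delta y)-p_z)/\delta$ are uniformly bi-Lipschitz and fix the
origin. By \eqref{coef}, their Jacobians tend to $L_{g'(z)}$ in $\sL^2$ on bounded sets. So the
maps themselves tend to $L_{g'(z)}$ locally uniformly. Changing variables, we conclude that
$$(\nabla u)_{p_z,\delta}\to c_0\nabla\big(U_{z,0}\circ L_{g'(z)}^{-1}\big)
\qquad\text{in }\sL^2(B_R)\text{ for every }R .$$
The function $U_{z,0}\circ L_{g'(z)}^{-1}$ is a positive multiple of $U_{p_z}$. This proves
(i), with $K>0$ for positive solutions. \qed

\end{document}
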